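\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Cb}{\overline{\mathbb C}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathbf L}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\E}{\mathbf E}
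\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sd}{\mathsf d}
\newcommand{\cc}{\mathsf c}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\langle #1\rangle_\phi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Stability of small BGK waves without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bian, Grenier, Huang and Pausader determined the linear stability of the small BGK waves of the one-dimensional Vlasov--Poisson system near a generic marginal equilibrium (a germ). We replace genericity by an explicit condition of optimal order. A wave of amplitude $A$ obeys a Penrose criterion, read on its free particles, as soon as the margin in this criterion exceeds $C\sqrt A$, or $CA$ if the wave is even. Neither exponent can be improved. We obtain necessary and sufficient conditions on a smooth germ for all nearby waves to be stable, and for all of them to be unstable. Near an even germ with a double zero, which does not decide stability, we locate the boundary of the set of stable waves up to an exponentially thin strip. One part of it is the threshold of an oscillatory instability with growth rate at most $\exp(-cA^{-1/4})$.
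\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Electrons in a uniform ion background, with position $x\in\T=\R/2\pi\mathbb Z$ and velocity $v\in\R$, are described by the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_t\mu+v\partial_x\mu+\partial_x\phi\,\partial_v\mu=0,\qquad \partial_x^2\phi=\int_\R\mu\,dv-1 .
\end{equation}
Its inhomogeneous steady states $(\mu,\phi)$ are the Bernstein--Greene--Kruskal (BGK) waves \cite{BGK}. The linearization at such a state is
\begin{equation}\label{LVP}
\partial_tf+Tf+\partial_x\psi\,\partial_v\mu=0,\qquad \partial_x^2\psi=\int_\R f\,dv,\qquad T:=v\partial_x+\phi'\partial_v .
\end{equation}

Small regular waves lie close to marginal homogeneous states, called germs. Bian, Grenier, Huang and Pausader \cite{BGHP} proved that the waves near a \emph{generic} germ are stable exactly when the germ has no growing mode. The admissible amplitude depends on the germ in an unspecified way. We ask what is true without genericity. Roughly, the answer has three parts.
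\begin{enumerate}
\item Stability can be read on the free particles of the wave, unless these are within $O(\sqrt A)$ of a Penrose threshold, $A$ being the amplitude. For even waves the exceptional window has width $O(A)$. Both widths are optimal.
\item There are three kinds of germs: nearby waves are all stable, all unstable, or of both sorts. The dielectric function tells which.
\item Near the simplest even germs of the third kind, stability is decided by two signs. One of them is the slope of the energy distribution on the separatrix.
\end{enumerate}

\subsection{Homogeneous profiles}
A \emph{profile} is a real function $\mu_h(v)=F(v^2/2)+\mu^{odd}(v)$, where $\mu^{odd}$ is odd, $(\mu^{odd})'(0)=0$, and
\begin{equation}\label{norm}
\|\mu_h\|:=\max_{j\le4}\|\ip{e}^{1+j}F^{(j)}\|_{L^\infty(0,\infty)}+\max_{j\le4}\|\ip{v}^2\partial_v^j\mu^{odd}\|_{L^\infty(\R)}<\infty .
\end{equation}
This is the class used in \cite{BGHP}. Put $k(v)=\mu_h'(v)/v$. For integers $\xi\ge1$ and $\la\in\C_+:=\{\Re\la>0\}$, let
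\[
D_\xi(\la):=1-\frac1\xi\int_\R\frac{i\mu_h'(v)}{\la+i\xi v}\,dv,\qquad Z(\la):=\int_\R\frac{k(v)}{\la+iv}\,dv=\frac{D_1(\la)-D_1(0)}{\la}.
\]
Both functions extend continuously to $\Cb$. The first is the dielectric function, written $\mathrm{HM}(\xi,-i\la)$ in \cite{BGHP}. A \emph{germ} is a nonnegative profile of mass one with $D_1(0)=0$. Since this zero is present for every germ, we divide it out.

\begin{definition}
Let $\wt D_1:=(1+\la)Z$ and $\wt D_\xi:=D_\xi$ for $\xi\ge2$. The \emph{index} $N[\mu_h]$ is the total number of zeros of the $\wt D_\xi$ in $\C_+$. The \emph{margin} is
\[
m[\mu_h]:=\inf\{|\wt D_\xi(i\tau)|:\ \xi\ge1,\ \tau\in\R\}\in[0,1].
\]
\end{definition}

\subsection{BGK waves}
By a \emph{wave} we mean a steady solution of \eqref{VP} of the form
\begin{equation}\label{wave}
\mu=F(H)+\mu^{odd}\big(\sgn(v)\sqrt{2H}\big)\mathbf 1_{H>0}\ge0,\qquad H:=v^2/2-\phi(x),
\end{equation}
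where $\phi$ is even, $\phi'<0$ on $(0,\pi)$ and $\phi(\pi)=0$. Its amplitude is $A=\phi(0)$, and $\eps:=A/2$. Its \emph{free profile} is $\mu_F(v):=\mu(\pi,v)$, assumed to be a profile. The norm $\|\mu\|$ is \eqref{norm} with $(0,\infty)$ replaced by $(-A,\infty)$. The wave is \emph{even} if $\mu^{odd}=0$. The function $w:=\partial_v\mu/v$ is constant on the orbits of $T$. We write $\av f$ for the time average of $f$ along these orbits.

\begin{definition}\label{DefStable}
A wave is \emph{spectrally unstable} if \eqref{LVP} has a nonzero solution $e^{\la t}f(x,v)$ with $f\in L^1\cap L^2$ and $\Re\la>0$. It is \emph{stable} if every solution with datum $f_0\in L^1\cap L^2$ of integral zero can be written as
\[
f=f^{st}+[\alpha\partial_x+\beta(\partial_v+t\partial_x)]\mu+f^{dyn},
\]
where
\begin{itemize}
\item $\alpha$ and $\beta$ are constants;
\item $f^{st}=h-wU$ is a stationary solution, with $h$ constant on orbits and with even potential $U$;
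\item $\int_0^\infty\|\partial_x\psi^{dyn}(t)\|_{L^2}^2dt<\infty$, and $e^{tT}f^{dyn}(t)$ converges in $L^2$ as $t\to\infty$.
\end{itemize}
\end{definition}

This is linear stability up to modulation as in \cite{BGHP}, with scattering added. The term $f^{st}$ has the form of a first variation of \eqref{wave}, and corresponds to $f^{bgk}+f^{odd}$ there.

\subsection{Main results}
The first theorem does not refer to a germ.

\begin{theorem}[Penrose criterion with optimal margin]\label{ThmA}
For every $M$ there is $C_M$ with the following property. Let $\mu$ be a wave with $\|\mu\|\le M$, and assume that
\[
\text{\rm(a)}\ \ m[\mu_F]\ge C_M\sqrt A,\qquad\text{or}\qquad\text{\rm(b)}\ \ \mu\text{ is even and }m[\mu_F]\ge C_MA .
\]
Then $\mu$ is stable if $N[\mu_F]=0$, and spectrally unstable otherwise.
\end{theorem}

Optimality is proved in Proposition \ref{PropSharp}. We say that \emph{the waves near} a germ $\mu_0$ have a property if, for every $M$, it holds for all waves with $\|\mu\|\le M$ and $A+\|\mu_F-\mu_0\|_{L^\infty}\le\eps_0(M,\mu_0)$. These neighborhoods contain the small boxes of \cite{BGHP}. A germ is \emph{smooth} if $|\partial_v^j\mu_0|\le C_j\ip v^{-2-j}$ for all $j$.

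\begin{theorem}[The three kinds of germs]\label{ThmB}
Let $\mu_0$ be a germ.
\begin{enumerate}
\item[\bf(I)] If $N[\mu_0]\ge1$, the waves near $\mu_0$ are spectrally unstable. They have a growing mode whose rate tends to the largest growth rate of $\mu_0$.
\item[\bf(S)] If $N[\mu_0]=0$ and $m[\mu_0]>0$, the waves near $\mu_0$ are stable.
\item[\bf(C)] If $N[\mu_0]=0$, $m[\mu_0]=0$ and $\mu_0$ is smooth, there are two sequences of waves with bounded norms and $A+\|\mu_F-\mu_0\|_{L^\infty}\to0$, one stable and the other spectrally unstable. They can be taken even if $\mu_0$ is even.
\end{enumerate}
\end{theorem}

For smooth germs, the hypotheses of {\bf(I)} and {\bf(S)} are therefore necessary as well as sufficient.

In case {\bf(C)} one has to look at the wave itself. We set
\[
a:=F'(0),\qquad g:=\int_\R F''(v^2/2)\,dv ,
\]
so that $Z(\la)=\pi a+g\la+O(|\la|^2)$ for an even profile. A \emph{double germ} is an even germ with $a=0$ and $g\ne0$, for which the $\wt D_\xi$ have no zero in $\Cb$ besides $\wt D_1(0)=0$. For a small even wave we define the \emph{static coefficient}
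\begin{equation}\label{sigma}
\sigma:=\min_\psi\ \frac1{2\pi}\Big\{\int_\T|\psi'|^2dx-\iint F'(H)\,|\psi-\av\psi|^2\,dx\,dv\Big\},
\end{equation}
the minimum being over $\psi=\sqrt2\cos x+\sum_{n\ge2}\alpha_n\cos nx\in H^1$.

\begin{theorem}[The boundary of the stable set]\label{ThmC}
Let $\mu_0$ be a double germ. The even waves near $\mu_0$ have $g>0$ and the following properties, where $\delta_A:=\exp(-cA^{-1/4})$ and $c=c(M,\mu_0)>0$.
\begin{enumerate}
\item[(i)] If $\sigma<0$, there is a growing mode with real $\la$. If $\sigma=0$, the wave is not stable.
\item[(ii)] If $\sigma>0$ and $F'(0)\ge\delta_A$, the wave is stable.
\item[(iii)] If $\sigma>0$ and $F'(0)\le-\delta_A$, there is a conjugate pair of growing modes with $\la^2=-(\sigma/g)(1+O(\sqrt A))$ and $0<\Re\la\le\delta_A$.
\end{enumerate}
Thus, outside the strip $|F'(0)|<\delta_A$, the wave is stable if and only if $\sigma>0$ and $F'(0)>0$. Moreover, with the universal constants $\kappa>0$ and $h_*\in(-2,0)$ of \eqref{constants},
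\begin{equation}\label{sigmaexp}
\sigma=\kappa\se\,F'(h_*\eps)-\frac{\eps^2}{12}\Big[g^2+\int_\R F'''(v^2/2)\,dv\Big]+O\big(\eps^{5/2}+\eps|F'(0)|\big).
\end{equation}
\end{theorem}

When $F''(0)\neq0$ at the germ, the criterion says to leading order that $F$ must increase at two energies: that of the separatrix, and the trapped energy $h_*\eps$.

\subsection{Prior work}
The stability criterion for homogeneous states is due to Penrose \cite{Pe}. Guo and Strauss \cite{GS} continued growing modes from a homogeneous state to small waves, and {\bf(I)} rests on the same idea. Lin \cite{Lin} proved instability under perturbations of twice the period.

The first spectrally stable waves were found by Guo and Lin \cite{GL}, for distributions that are constant in and near the trapped region. Their Theorem 2 concerns uneven profiles with $\tilde c:=\mathrm{p.v.}\int k(v)v^{-1}dv\ne0$. Their Theorem 3 treats even flat profiles, which have a double zero. It gives real growing modes, as in Theorem \ref{ThmC}(i), and for two species also undamped oscillations. Flatness suppresses the resonances responsible for (ii) and (iii).

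The closest result is \cite[Theorems 1.7 and D.3]{BGHP}. It proves {\bf(I)} and {\bf(S)} when $\mu_0''(0)\ne0$ and $D_\xi(i\tau)\ne0$ for all $\tau\ne0$; these are conditions (G2) and (G3) there. Since $Z(0)=\pi\mu_0''(0)-i\tilde c$, case {\bf(S)} above needs only one of (G2) and the condition of Guo and Lin. This possibility is noticed in \cite[Appendix D]{BGHP}, but is not covered by the analysis there. For uneven waves, that paper also allows the center to drift by $O(\sqrt t)$. Our $\alpha$ is constant. The question of the boundary of the stable set is raised in \cite[Remark 1.9]{BGHP}. The companion paper \cite{HMF} proves the generic alternative for the Vlasov--HMF model, again under (G2) and (G3).

Damping for monotone distributions over an inhomogeneous ion background is studied in \cite{Des,HM,We}. For homogeneous states of Vlasov models, the eigenvalue collision at a profile with $\mu_0''(0)=0$ is analyzed in \cite{YB}.

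\section{Additional material and remarks}

\subsection{Sharpness and examples}
\begin{proposition}\label{PropSharp}
For some $c>0$, each of the following occurs along a sequence of waves with bounded norms and $A\to0$.
\begin{enumerate}
\item[(i)] The wave is even, $N[\mu_F]=0$ and $m[\mu_F]\ge cA$, but it is spectrally unstable.
\item[(ii)] $N[\mu_F]\ge1$ and $m[\mu_F]\ge c\sqrt A$, but the wave is stable.
\item[(iii)] The wave is in case {\rm(iii)} of Theorem \ref{ThmC}.
\item[(iv)] The wave is even and $\sigma=0$.
\item[(v)] The wave is even and $\iint F'(H)(v-\av v)^2dx\,dv=0$.
\end{enumerate}
\end{proposition}

The modulation theorem \cite[Theorem 7.8]{BGHP} has two hypotheses: an operator $\mathfrak T$ is invertible, and a number $\mathcal I$ is nonzero. Whether they hold for all one-well waves is left open in \cite[Remark 7.10]{BGHP}. The form in \eqref{sigma} is that of $-\mathfrak T$, and the integral in (v) is $-\mathcal I$ by the proof of \cite[Lemma 7.9]{BGHP}. Hence (iv) and (v) show that each hypothesis can fail.

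The classical two-stream profiles are all covered by our theorems.

\begin{corollary}\label{CorTwo}
Let $\mu_0=F_0(v^2/2)$ be a germ with $F_0'>0$ on $(0,e_1)$ and $F_0'<0$ on $(e_1,\infty)$. If $F_0'(0)>0$, it is in case {\bf(S)}. If $F_0'(0)=0$, it is a double germ and Theorem \ref{ThmC} applies.
\end{corollary}

The first case is already in \cite[Corollary 2.2]{BGHP}.

\subsection{What is not proved}
All results are linear. Inside the window left by Theorem \ref{ThmA}, we give an explicit criterion only for even waves near double germs, outside the strip of Theorem \ref{ThmC}. Elsewhere in the window we only have the determinant test of Proposition \ref{PropTest}. Case {\bf(C)} is proved for smooth germs only.

\subsection{Main ideas of the proof}
We use the dielectric operator, which goes back to \cite{Go}. From \cite{BGHP} we take the reduction to the first harmonics, the positivity of the response at the trapping scale $|\la|\simeq\se$, and the estimates on trajectories recalled in Lemma \ref{LemOrbit}. That lemma is the only estimate we import. There are three further ingredients.

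\subsubsection{A sum rule}
The dielectric operators of a wave and of its free profile differ by $O(\se)$, which is too large for (b). A sum rule for the spectral density of $T$ shows that the leading correction decays like $\eps/|\la|$ beyond the trapping scale.

\subsubsection{An exact sign}
If $|a|\ll\se$, the amplitude of the wave can oscillate with a frequency much smaller than $\se$. Only orbits exponentially close to the separatrix resonate with this oscillation, so no expansion in powers of $\eps$ determines its damping. We use instead the exact sign of the imaginary part of the dielectric operator. This device is classical for monotone distributions, see \cite{HMF}. Here monotonicity is needed only on the resonant orbits.

\subsubsection{Modulation by division}
The spectral density vanishes to infinite order at frequency zero. We can therefore divide out the translation mode and read the modulation on a Laurent expansion, without inverting $\mathfrak T$.

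\section{Notations and basic results}

\subsection{Conventions}
All waves and profiles have norm at most $M$. Unless indicated otherwise, implicit constants depend only on $M$, and $\eps$ is small in terms of $M$. In Theorem \ref{ThmA} this is no restriction, as $m\le1$. We write $\ip v=(1+|v|^2)^{1/2}$.

Let $\X$ be the space of mean-zero functions in $H^1(\T)$, with $\ip{\psi,\chi}=\frac1{2\pi}\int\psi'\overline{\chi'}dx$. Norms of vectors and operators refer to $\X$. On phase space, $(f,h)=\frac1{2\pi}\iint f\bar h\,dx\,dv$. We set $p_1=\sqrt2\sin x$ and $p_2=\sqrt2\cos x$, and $Q$ is the projection on the Fourier modes $|\xi|\ge2$.

\subsection{Cauchy transforms}
Let $B>0$ satisfy $B(r)\simeq B(r')$ for $1/2\le r'/r\le2$. For a function $b$ on $(0,\infty)$ or $\R\setminus\{0\}$, we write $b=\OO_\alpha(B)$ if
\[
|b(r)|\les B(|r|),\qquad |b(r)-b(r')|\les B(|r|)\,|1-r'/r|^\alpha\quad\text{for }1/2\le r'/r\le2 ,
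\]
and we abbreviate $\OO=\OO_{1/8}$. These bounds can be multiplied, and are compatible with dilations of $r$. They also interpolate:
\begin{equation}\label{interp}
b=\OO_{1/4}(B_1),\quad |b|\les B_2\quad\Longrightarrow\quad b=\OO(B_1^\theta B_2^{1-\theta})\quad\text{for }1/2\le\theta\le1 .
\end{equation}
For a scalar or operator valued $S$, put $\CC S(\la)=\lim_{L\to\infty}\int_{-L}^LS(r)(\la+ir)^{-1}dr$.

\begin{lemma}\label{LemCauchy}
If $S=\OO(B)$, then
\[
|\CC S(\la)|\les\int_0^\infty\frac{B(r)\,dr}{|\la|+r},\qquad\text{and}\qquad|\CC S(\la)|\les\int_0^\infty\frac{|\la|B(r)\,dr}{|\la|^2+r^2}\quad\text{if $S$ is even}.
\]
When the relevant integral is finite, $\CC S$ is continuous on $\Cb\setminus\{0\}$. If moreover $S$ is Hermitian, the Hermitian part of $\CC S(i\tau)$ is $\pi S(-\tau)$.
\end{lemma}

\begin{proof}
For even $S$ the kernel may be replaced by $\la/(\la^2+r^2)$. Outside $|\la|/4\le|r|\le4|\la|$ the kernels have the stated sizes. Inside this range, subtract from $S$ its value at the point nearest to $-\Im\la$. The H\"older bound shows that the contribution is $O(B(|\la|))$, which both integrals dominate. The last assertions are the Plemelj formula.
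\end{proof}

The same argument gives the classical bound $\sup|\CC S|\les\|S\|_{L^1}+\|S\|_{C^{1/2}}$. A profile satisfies $|\partial_v^jk|\les\ip v^{-3}$ for $j\le2$. Consequently
\begin{equation}\label{hom}
\begin{gathered}
|Z|+|Z'|+|D_1|\les1,\qquad \Re Z(i\tau)=\pi k(-\tau),\qquad Z(0)=\pi a-i\tilde c,\\
D_\xi(\la)=1+\xi^{-2}\big(D_1(\la/\xi)-1\big),
\end{gathered}
\end{equation}
and $D_1\to1$, $\wt D_1\to1-D_1(0)$ at infinity. Under uniform convergence of profiles with bounded norms, $k$ and $vk$ converge in $L^1\cap C^{1/2}$, by the Arzel\`a--Ascoli theorem. The $\wt D_\xi$ then converge uniformly in $(\xi,\la)$. The numbers $a$ and $g$ converge for the same reason.

Finally, let $k_2(v):=F'(v^2/2)-a$. It is even, $k_2/v^2=\OO_1(\ip v^{-2})$, and $\int k_2v^{-2}dv=g$ by integration by parts. Hence
\begin{equation}\label{homeven}
\CC k_2(\la)=g\la-\la^2\,\CC[k_2/v^2](\la)=g\la+O(|\la|^2).
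\end{equation}
For an even profile, $Z=\pi a+\CC k_2$.

\section{Geometry of small BGK waves}

\subsection{The potential}
Let $G(y)=\int F(v^2/2-y)\,dv$. Then $\phi''=G(\phi)-1$ and $\|G\|_{W^{4,\infty}(0,A)}\les1$.

\begin{lemma}\label{LemPot}
We have $\|\phi\|_{W^{6,\infty}}\les\eps$ and $\|\phi-\eps(1+\cos x)\|_{H^6}\les\eps^2$. Moreover $1+G'=O(\eps)$ on $[0,A]$, so that $D_1[\mu_F](0)=1+G'(0)=O(\eps)$. Finally, for some constants $A_0$ and $A_1$,
\[
G'(\phi)=A_0+A_1\cos x+A_2\cos2x+O(\eps^3),\qquad A_2=-\eps^2\Big[\frac{g^2}{12}+\frac14\int_\R F'''(v^2/2)\,dv\Big].
\]
\end{lemma}

\begin{proof}
Since $\phi''$ vanishes somewhere, $G(\phi)-1=O(\eps)$. Differentiating the equation gives the first bound. We also have
\begin{equation}\label{third}
\phi'''+\phi'=(1+G'(\phi))\phi' .
\end{equation}
The left side is orthogonal to $\sin x$, and $\phi'\sin x\le0$. Thus $1+G'$ vanishes somewhere on $[0,A]$, and is $O(\eps)$. The right side of \eqref{third} is then $O(\eps^2)$ in $W^{3,\infty}$, so $\|Q\phi\|_{H^6}\les\eps^2$. The values $\phi(0)$ and $\phi(\pi)$ fix the remaining two coefficients.

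Inserting this expansion in \eqref{third}, with $G''(0)=g$, gives $Q\phi=-\frac{g}{12}\eps^2\cos2x+O(\eps^3)$. Taylor's formula for $G'$, with $G'''(0)=-\int F'''(v^2/2)dv$, finishes the proof.
\end{proof}

\subsection{Waves near a germ}\label{SecExist}
Call a germ \emph{positive} if $\mu_0\ge c\ip v^{-2}$ for some $c>0$. Given such a germ, extend $F_0$ to small negative energies by its cubic Taylor polynomial. The associated function $G_0$ has $G_0(0)=1$ and $G_0'(0)=-1$. For small $\delta>0$, the equation $y''=G_0(y)-1$ thus has a periodic solution with minimum $-\delta$, maximum $y(0)=\delta+O(\delta^2)$ and period $2\pi\ell$, where $\ell=1+O(\delta)$. Then
\begin{equation}\label{branch}
\phi(x)=\ell^{-2}\big(y(\ell x)+\delta\big),\qquad F(e)=\ell F_0(\ell^2e+\delta),\qquad\mu^{odd}=\mu_0^{odd}
\end{equation}
solves the Poisson equation. Since $|F-F_0|\les\delta\ip e^{-1}$, it defines a nonnegative wave. It satisfies $\eps=\delta+O(\delta^2)$ and $\|\mu\|\les\|\mu_0\|$, and $\mu_F\to\mu_0$ uniformly as $\delta\to0$.

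\subsection{Deformation of germs}\label{SecDeform}
Let $\mathcal B$ be the space of functions $B$ that are holomorphic in $\C_+$ and smooth on $\Cb$, with $B(0)=0$ and $|B^{(j)}|\le C_j\ip\la^{-3-j}$. By Cauchy's theorem $\int B(i\tau)d\tau=0$, so
\[
\nu_B'(v)=-\pi^{-1}\Im B(-iv),\qquad\nu_B(\pm\infty)=0
\]
defines a smooth profile. It depends continuously on $B$, and it is even if $B$ is real on $(0,\infty)$. The functions $D_1[\nu_B]-1$ and $B$ vanish at infinity and have the same imaginary part on $i\R$, so they are equal. Since
\begin{equation}\label{Dmass}
D_1[\mu_h](\la)=1+\int_\R\frac{\mu_h(v)}{(\la+iv)^2}\,dv ,
\end{equation}
letting $\la\to+\infty$ shows that $\nu_B$ has mass zero. Thus, if $\mu_0$ is a germ and $\mu_0+\nu_B\ge0$, then $\mu_0+\nu_B$ is a germ with dielectric function $D_1[\mu_0]+B$.

\begin{lemma}\label{LemDeform}
A smooth germ with $N=0$ and $m=0$ is a limit, in norm, of positive germs in case {\bf(S)}, and also of positive germs in case {\bf(I)}. They are even if the given germ is.
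\end{lemma}

\begin{proof}
Write $D=D_1$ and $\mathcal V=\{1-\xi^2:\xi\ge1\}$. By \eqref{hom}, $D$ omits $\mathcal V$ in $\C_+$. Since $m=0$, either $Z(0)=0$, or $D(i\tau_1)\in\mathcal V$ for some $\tau_1\ne0$. Cut the integral in \eqref{Dmass} smoothly at $|v|\simeq|\la|$ and integrate by parts near the singularity. This gives $|\partial_\la^j(D-1)|\le C_j\ip\la^{-2-j}$.

\emph{Step 1: positivity.} Let $\mathcal P$ be $\{0\}$ or $\{0,\pm i\tau_1\}$. For small $s,\delta>0$ set
\[
b(\la)=\Big(1+s\sum_{p\in\mathcal P}\frac1{\la-p}\Big)^{-1},\qquad B(\la)=D(\la+\delta b(\la))-D(\la).
\]
On $\Cb$ we have $|b|\le1$ and $|1-b|\le1$. Moreover $b=0$ on $\mathcal P$, and $\Re b>0$ elsewhere. For fixed $s$, $B=O(\delta)$ in $\mathcal B$.

The function $D(\la+\delta)$ is given by \eqref{Dmass} with $\mu_0*P_\delta$ in place of $\mu_h$, where $P_\delta$ is the Poisson kernel. Also $\mu_0*P_\delta\ge c\delta\ip v^{-2}$. The difference $\mu_0+\nu_B-\mu_0*P_\delta$ vanishes at $\pm\infty$, and its derivative is at most $C\delta|1-b(-iv)|\ip v^{-3}$ in modulus, with $C$ independent of $s$. As $s\to0$, $b\to1$ uniformly outside any neighborhood of $\mathcal P$. For small fixed $s$ the difference is thus at most $\frac c2\delta\ip v^{-2}$, and $\mu_0+\nu_B$ is positive.

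We may therefore assume that $\mu_0$ is positive and that $D$ omits $\mathcal V$ on $\Cb\setminus\mathcal P$. The values of $D$ on $\mathcal P$ are unchanged, and so is the property $Z(0)=0$. Any further small $\nu_B$ preserves positivity.

\emph{Step 2: case {\bf(S)}.} Take $\mathcal P=\{0\}$ in Step 1. For a new small $\delta$ let
\[
B=D(\la+\delta)-D(\la)-\frac{\delta Z(\la+\delta)}{(1+\la)^2},\qquad\text{so that}\qquad D+B=\la Z(\la+\delta)\Big[1+\delta\frac{2+\la}{(1+\la)^2}\Big].
\]
Then $B=O(\delta)$ in $\mathcal B$, and $(D+B)/\la$ has no zero in $\Cb$. By compactness, $D+B$ still omits the values $1-\xi^2$, $\xi\ge2$. Hence the new germ has $N=0$ and $m>0$.

\emph{Step 3: case {\bf(I)}.} Take $B=\la(\alpha+\beta\la)(1+\la)^{-5}$. If $Z(0)=0$, choose $\la_0>0$ small, $\beta=0$ and $\alpha=-(1+\la_0)^5Z(\la_0)$. Then $(D+B)(\la_0)=0$. Otherwise use $\mathcal P=\{0,\pm i\tau_1\}$ in Step 1, and take $\la_0\in\C_+$ close to $i\tau_1$. The equation $(D+B)(\la_0)=D(i\tau_1)$ then has a small real solution $(\alpha,\beta)$.

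If $\mu_0$ is even, all these functions $B$ are real on $(0,\infty)$.
\end{proof}

\subsection{Proof of Corollary \ref{CorTwo}}
Let $v_1^2=2e_1$, so that $(v_1^2-v^2)k(v)>0$ for $v\ne0,\pm v_1$. Since $\int k=1$, for $p\ge0$ we have
\[
(\la^2+v_1^2)(D_1(\la)+p)=(1+p)\la^2+pv_1^2+\int_\R\frac{\la^2}{\la^2+v^2}(v_1^2-v^2)k(v)\,dv .
\]
The right side is positive for $\la>0$. At the other points of $\C_+$ its imaginary part has the sign of $\Im\la^2$. At $\la=i\tau$ this imaginary part is $\pi\tau(v_1^2-\tau^2)k(\tau)$. Also $D_1(\pm iv_1)=1+\int v^2k\,(v_1^2-v^2)^{-1}dv>1$. So $D_1$ omits $(-\infty,0]$ on $\Cb\setminus\{0\}$. If $a=0$, then $v_1^2g=1+\int(v_1^2-v^2)kv^{-2}dv>0$. Both claims now follow from \eqref{hom}.\qed

\section{Study of the dielectric operator}\label{SecM}

Fix a wave. From now on $k$, $Z$, $D_\xi$, $m$ and $N$ refer to its free profile.

\subsection{Definition and spectral representation}
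There are three families of orbits: two free families, with $H>0$ and $\pm v>0$, and the trapped family. On each we use the angle $\varphi$ and the frequency $\om=\se\,\Om$ as coordinates, see Appendix \ref{AppA}. Then
\[
x=X(\varphi,\om),\qquad T=\om\partial_\varphi,\qquad dx\,dv=\sd\,d\varphi\,d\om,\qquad \sd:=|\om^{-1}dH/d\om| .
\]
Let $\psi_n(\om)$ be the $n$-th Fourier coefficient of $\psi\circ X$ in $\varphi$. For a real weight $w$ that is constant on orbits, define Hermitian operators on $\X$ by
\[
\ip{K[w]\psi,\chi}=\sum\int w\,\sd\,\psi_0\overline{\chi_0}\,d\om,\qquad
\ip{S[w](r)\psi,\chi}=\sum\sum_{n:\,nr>0}\frac1{|n|}\big(w\,\sd\,\psi_n\overline{\chi_n}\big)\Big(\frac rn\Big).
\]
The unmarked sums run over the three families. Terms with $r/n$ outside the range of $\om$ are zero. For $w=\partial_v\mu/v$ we write simply $K$ and $S$.

The dielectric operator is defined for $\la\in\C_+$ by
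\[
\ip{\M(\la)\psi,\chi}:=\ip{\psi,\chi}-\big(wT(\la+T)^{-1}\psi,\chi\big).
\]
Parseval's identity in $\varphi$ and the relation $\int w\,dv=-G'(\phi)$ give
\begin{equation}\label{M}
\M=I-\CC[irS]=\LL+K+\la\,\CC S,\qquad\ip{\LL\psi,\chi}:=\frac1{2\pi}\int_\T\big(\psi'\overline{\chi'}+G'(\phi)\psi\bar\chi\big)dx .
\end{equation}

The same definitions apply to the free profile, with $X=\pm\varphi$, $\sd=1$, weight $k(\pm\om)$ and no trapped family. We mark the resulting objects by a superscript $h$. They are diagonal in the Fourier basis. On $e^{i\xi x}$, the operator $S^h(r)$ acts as $|\xi|^{-3}k(r/\xi)$. For $\xi\ge1$, $\M^h$ acts as $D_\xi$, and $\ZZ:=\CC S^h$ acts as $\xi^{-3}Z(\la/\xi)$. Changing $\xi$ to $-\xi$ turns an entry $D(\la)$ into $\overline{D(\bar\la)}$.

We split the weights as
\[
w=aw_0+w_1+w_2,\qquad k=ak_0+k_1+k_2,
\]
where $w_0=k_0=1$, $w_1$ and $k_1$ are the parts odd in $v$, and $w_2=F'(H)-a$. Let $K_j$, $S_j$, $S_j^h$ be the corresponding operators, and $\delta S_j=S_j-S_j^h$.

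The reflection $v\mapsto-v$ reverses $T$. So $S_0$ and $S_2$ are even in $r$, $S_1$ is odd, and $K_1=0$. The reflection $(x,v)\mapsto(-x,-v)$ commutes with $T$. So the operators with $j=0,2$ preserve parity in $x$, while $S_1$ exchanges even and odd functions. The same holds for the $S_j^h$. Odd functions of $x$ have zero orbit averages, hence are annihilated by every $K_j$.

\subsection{Estimates on the spectral density}
By \eqref{hom} we can fix $\xi_*=\xi_*(M)$ with $|D_\xi-1|\le1/4$ for $\xi>\xi_*$. Let $\Pi$ be the projection on the modes $|\xi|\le\xi_*$, and set
\[
\varrho(r):=\frac{\se}{\se+|r|}.
\]

\begin{lemma}\label{LemS}
For $j=0,1,2$ and each fixed $p\geq0$,
\begin{gather}
\delta S_j=\OO(\varrho^{5/4}),\qquad\Pi\,\delta S_j\,\Pi=\OO(\varrho^2),\qquad S_j=\OO\big(\min(1,|r|/\se)^p\big),\label{S1}\\
\delta S_1=\OO\big(\min(|r|,\se\,\varrho^{1/2})\big),\qquad\delta S_2=\OO\big(\min(r^2,\eps)\big).\label{S2}
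\end{gather}
Moreover $\|K_0\|\les\se$ and $\|K_2\|\les\eps^{3/2}$, and we have the sum rule
\begin{equation}\label{sumrule}
K_0+\int_\R\delta S_0(r)\,dr=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix unit vectors $\psi,\chi$. We use Lemma \ref{LemOrbit} throughout, and $\varrho(\om)\simeq\ip\Om^{-1}$.

\emph{Step 1: angular coefficients.} Let $n\ne0$. Integration by parts gives $|\psi_n|\les|n|^{-1}$ on every orbit. On a free family, with $\Theta$ the inverse function of $X$,
\begin{equation}\label{coef}
\psi_n=\frac1{2\pi in}\int_{-\pi}^{\pi}\psi'(x)e^{-in\Theta(x)}dx\qquad(v>0),
\end{equation}
and the family $v<0$ is obtained by replacing $\psi(x)$ with $\psi(-x)$. Hence $|\psi_n-\psi^h_n|+|\om\partial_\om\psi_n|\les\varrho^2$. On the trapped family, set $X=0$ for $\Om\ge\Om_*$. Since $\psi\in C^{1/2}$, we get $|\psi_n(\Om)-\psi_n(\Om')|\les\Om^{-1}|\Om-\Om'|^{1/4}$ for $\Om'\simeq\Om$. Negative powers of $\Om$ are absorbed by $\sd$.

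Put $c_n=\sd\,\psi_n\overline{\chi_n}-\psi_n^h\overline{\chi_n^h}$, the last term being absent on the trapped family. Then
\begin{equation}\label{cn}
c_n=\OO_{1/4}(|n|^{-1}\varrho^2),\qquad|c_n|\les n^{-2},\qquad\text{and}\quad|c_n|\les n^{-4}\varrho^2\ \text{ if }\psi,\chi\in\Pi\X .
\end{equation}
Only the last bound remains to be justified. We have $\partial_\varphi X=v/\om$ and $\partial_\varphi^2X=\phi'(X)/\om^2=O(\Om^{-2})$. Two integrations by parts give $|\psi_n|\les n^{-2}(1+\Om^{-2})$. On free orbits with $\Om\ge1$, $X\mp\varphi$ is $O(\Om^{-2})$ in $C^2$, so that $|\psi_n-\psi_n^h|\les n^{-2}\Om^{-2}$. These two bounds suffice.

\emph{Step 2: weights.} Let $\Lambda=\min(1,\se+\om)$, so that $\Lambda\varrho\simeq\se/\ip\om$. On a free family, $|H-\om^2/2|\le2\eps$ and $\om\partial_\om(H-\om^2/2)=\om^2(\sd-1)=O(\eps)$. Thus
\[
H-\om^2/2=\OO_1(\eps),\qquad\sqrt{2H}-\om=\OO_{1/2}(\se\,\varrho).
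\]
For the second bound, divide the first by $\sqrt{2H}+\om$ when $\Om\ge3$, and use the H\"older continuity of the square root when $\Om\le6$. The mean value formula, applied to $F'$ and $k_1$, now gives
\[
w_j=\OO_{1/4}(\Lambda^j),\qquad w_j-k_j(\pm\om)=\OO_{1/4}(\Lambda^j\varrho^2).
\]
The first bound also holds on the trapped family, where $w_1=0$ and $H=\OO_1(\eps)$.

\emph{Step 3: summation.} We have
\[
\ip{\delta S_j(r)\psi,\chi}=\sum\sum_{nr>0}|n|^{-1}b_n(r/n),\qquad b_n:=w_jc_n+(w_j-k_j)\psi_n^h\overline{\chi_n^h},
\]
and $b_n$ satisfies \eqref{cn} with an extra factor $\Lambda^j$. Using \eqref{interp} with $\theta=5/8$, $1/2$, $3/4$ and $1$, we find that $b_n$ is
\begin{gather*}
\OO(|n|^{-11/8}\varrho^{5/4})\ \text{ always},\qquad\OO(|n|^{-5/2}\varrho^2)\ \text{ on }\Pi\X,\\
\OO(|n|^{-5/4}\se\,\varrho^{1/2})\ \text{ if }j=1,\qquad\OO(|n|^{-1}\eps)\ \text{ if }j=2 .
\end{gather*}
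Since $\varrho(r/n)\le|n|\varrho(r)$, the series converges in each of the four cases.

For $\Om\les1$, the flatness of $\sd$ gives $w_j\sd\,\psi_n\overline{\chi_n}=\OO(|n|^{-1}\eps^{j/2}\Om^p)$. Hence $S_j=\OO(\eps^{j/2}(|r|/\se)^p)$ for $|r|\les\se$. Together with $S_j^h=\OO(\min(1,|r|^j))$, this proves \eqref{S1} and \eqref{S2}.

\emph{Step 4: the static terms.} On the free family $v>0$, $\psi_0=-\frac1{2\pi}\int\psi'(\Theta-x)dx$. So $|\psi_0|\les\varrho^2$ on all orbits, and $\|K_j\|\les\int\Lambda^j\varrho^4d\om$. This gives the stated bounds.

For the sum rule, take the weights $e^{-sH}$ and $e^{-sv^2/2}$, with $0<s\le1$. By Parseval's identity, the form of $K[e^{-sH}]+\int(S[e^{-sH}]-S^h[e^{-sv^2/2}])\,dr$ is
\[
\frac1{2\pi}\int_\T\sqrt{2\pi/s}\,(e^{s\phi}-1)\,\psi\bar\chi\,dx=O(\sqrt s).
\]
As functions of $\om$, the two weights are bounded and differ by $O(\varrho^2)$, uniformly in $s$. By Step 3, the integrand in $r$ is $O(\varrho^{5/4})$. Dominated convergence as $s\to0$ gives \eqref{sumrule}.
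\end{proof}

\subsection{Decomposition of $\M$}
Set $\Xi:=K_0+\la\,\CC\delta S_0$ and $\E_j:=\CC\delta S_j$. Then \eqref{M} reads
\begin{equation}\label{master}
\M=\LL+K_2+\la\ZZ+a\,\Xi+\la(\E_1+\E_2).
\end{equation}
Lemmas \ref{LemCauchy}, \ref{LemPot} and \ref{LemS} give, on $\Cb\setminus\{0\}$,
\begin{equation}\label{bounds}
\begin{gathered}
\|\M-\M^h\|\les\se,\qquad\|\Xi-K_0\|\les\min(|\la|,\se),\\
\|\E_1\|\les\se,\qquad\|\E_2\|\les\min(\eps,\se\,|\la|).
\end{gathered}
\end{equation}
By the sum rule and evenness, $\Xi=-\la^{-1}\CC[r^2\delta S_0]$. For an even wave, the first formula in \eqref{M} gives likewise $\M-\M^h=-\la^{-1}\CC[r^2(S-S^h)]$. Since $r^2\varrho^2\le\eps$,
\begin{equation}\label{refined}
\|\Pi\,\Xi\,\Pi\|\les\eps/|\la|,\qquad\text{and}\quad\|\Pi(\M-\M^h)\Pi\|\les\eps/|\la|\ \text{ for even waves}.
\end{equation}
Also $\M\to I$ at infinity, because $rS=\OO(\ip r^{-1/4})$.

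As $S$ vanishes to infinite order at $0$, we can iterate the identity
\begin{equation}\label{iterate}
\CC S(\la)=\int_\R\frac{S(r)}{ir}\,dr-\la\,\CC\Big[\frac S{ir}\Big](\la).
\end{equation}
Thus $\M$ has a Taylor expansion of every order at $0$ in $\Cb$, with constants depending on $\eps$. The operator $\M(0)=\LL+K$ is self-adjoint and preserves parity, and $\M'(0)$ is skew-adjoint. By \eqref{homeven}, \eqref{bounds} and $\|\CC S_0\|\les|\la|/\se$, we also have the uniform expansion
\begin{equation}\label{taylor}
\M(\la)-\M(0)=\la^2\Big[g\diag(\xi^{-4})+O\Big(|\la|+\se+\frac{|a|}\se\Big)\Big]+\la\,\CC S_1 .
\end{equation}

Let $u_1=\sqrt2\sum_{n\ge1}\beta_n\sin nx$ be the multiple of $\phi'$ with $\beta_1=1$, and let $u_2=\sqrt2\sum_{n\geq1}\beta_n\cos nx$. Then $\|u_j-p_j\|\les\eps$, and
\begin{equation}\label{Lu}
\LL u_1=0,\qquad\LL u_2=A_2p_2+O(\eps^3).
\end{equation}
The first identity is \eqref{third}. For the second, write $G'(\phi)=\sum G_j\cos jx$. The forms of $\LL$ in the bases $\sqrt2\cos nx$ and $\sqrt2\sin nx$ differ by the matrix $(G_{n+n'})$, and Lemma \ref{LemPot} applies.

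\subsection{Reduction to a determinant}
By \eqref{bounds}, the block of $\M$ on $(I-\Pi)\X$ has a bounded inverse. Let $\Delta(\la)$ be the determinant of its Schur complement, which is a matrix on $\Pi\X$ of the form
\begin{equation}\label{schurPi}
\Pi\M\Pi+O(\eps).
\end{equation}
Then $\M(\la)$ is invertible if $\Delta(\la)\ne0$, and has a kernel otherwise.

Fix $r_1=r_1(M)\le1$ so that $\Re D_\xi\ge1/2$ for $\xi\ge2$ and $|\la|\le r_1$. For such $\la$, the block $Q\M Q$ has a bounded inverse. Let $\Psi_j(\la)\in p_j+Q\X$ solve $Q\M\Psi_j=0$. Then $\Psi_j=p_j+O(\se)$, and the Schur complement on the first harmonics is $\fs_{ij}:=\ip{\M\Psi_j,p_i}$. In this formula $p_i$ may be replaced by any vector of $p_i+Q\X$. Consequently
\begin{align}
\fs_{ij}&=\ip{\M u_j,u_i}-\ip{(Q\M Q)^{-1}Q\M u_j,Q\M^*u_i},\label{schuru}\\
\fs_{ij}(\la)-\fs_{ij}(0)&=\ip{(\M(\la)-\M(0))\Psi_j(\la),\Psi_i(0)}.\label{schurdiff}
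\end{align}
Taking the two Schur complements successively gives
\begin{equation}\label{quot}
\Delta=\det\fs\cdot(1+O(\se))\prod_{\xi=2}^{\xi_*}D_\xi(\la)\overline{D_\xi(\bar\la)},\qquad|\la|\le r_1 .
\end{equation}
For an even wave, $\fs$ is diagonal, it is real for real $\la$, and $\fs_{22}(0)=\sigma$.

We now divide out the translation mode. Let $P\psi=\ip{\psi,p_1}u_1$, and set
\[
\wt\M:=(I+\la^{-1}P^*)\,\M\,(I+\la^{-1}P),\qquad\wt\Delta:=(1+\la^{-1})^2\Delta .
\]
We have $\M(0)u_1=0$. Also $\ip{\M'(0)u_1,u_1}=0$, because $\ip{S(r)u_1,u_1}$ is even. So $\wt\M$ has a Taylor expansion of every order at $0$ as well. It has the same $Q$-block as $\M$. Its Schur complement is $\fs$ with the first row and column multiplied by $1+\la^{-1}$. It follows that $\wt\Delta$ is continuous on $\Cb$, and that $\wt\M(\la)$ is invertible exactly when $\wt\Delta(\la)\ne0$.

\begin{proposition}\label{PropTest}
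If $\wt\Delta(\la)=0$ with $\la\in\C_+$, then \eqref{LVP} has a growing mode $e^{\la t}f$. If $\wt\Delta$ has no zero in $\Cb$, the wave is stable.
\end{proposition}

The proof is given in Section \ref{SecMod}.

\subsection{The sign of the response}
The next lemma says that a function close to the first harmonics excites orbits of every frequency. It is essential that $c_0$ does not depend on $\Om$.

\begin{lemma}\label{LemSign}
There is $c_0>0$ such that, if $\|Q\psi\|\le c_0\|\psi\|$ and $n=\pm1$, then for each $\Om>0$ one of the two free families has $|\psi_n|\gtrsim\min(\Om,1)^2\|\psi\|$.

If in addition $\psi\ne0$, $\tau\neq0$, and $w$ has one strict sign on all orbits with $\om\le|\tau|$, then $\tau^{-1}\Im\ip{\M(i\tau)\psi,\psi}$ has the same strict sign.
\end{lemma}

\begin{proof}
The sum and the difference of the coefficients on the two free families are twice the coefficients of the even and odd parts of $\psi$. Keeping the larger part and normalizing, we may assume that $\psi=p_j+O(c_0)$ has the parity of $p_j$. We work on $v>0$ and put $\Om_1=\min(\Om,1)$.

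On $[0,\pi]$ the function $\Theta'=\om/\sqrt{2(H+\phi)}$ increases, and $\Theta(\pi)=\pi$. Since $2H\le\om^2$ and $\phi\gtrsim\eps(\pi-x)^2$,
\[
\Theta'\gtrsim\Om_1,\qquad\Theta(x)\le x,\qquad\Theta(x)\les\Om\log\frac\pi{\pi-x}.
\]
Thus $\|\sin\Theta\|_{L^2}\les\Om_1$ and $\|\cos\Theta-1\|_{L^2}\les\Om_1^2$. On the other hand,
\[
\int_0^\pi\sin x\sin\Theta\,dx\gtrsim\Om_1,\qquad\int_0^\pi\cos x\,(\cos\Theta-1)\,dx=\int_0^\pi\Theta'\sin x\sin\Theta\,dx\gtrsim\Om_1^2 .
\]
By \eqref{coef}, $2\pi|\psi_{\pm1}|$ equals $|\int\psi'\sin\Theta|$ for even $\psi$, and $|\int\psi'(\cos\Theta-1)|$ for odd $\psi$. In both cases the term $O(c_0)$ produces a relative error $O(c_0)$. This proves the first claim.

By \eqref{M} and Lemma \ref{LemCauchy}, $\tau^{-1}\Im\ip{\M(i\tau)\psi,\psi}=\pi\ip{S(-\tau)\psi,\psi}$. The right side involves only orbits with $\om\le|\tau|$. All its terms have the sign of $w$ or vanish, and one of them is nonzero.
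\end{proof}

Write $\la=\se\,z$, and define
\[
Y_j(z):=\la^{-1}\ip{K_0u_j,u_j}+\ip{\CC S_0(\la)u_j,u_j}.
\]
The following is a version of \cite[Propositions 6.3 and D.10]{BGHP}.

\begin{lemma}\label{LemY}
We have $Y_1=z(q+O(|z|))$ with $q\simeq1$, and $Y_2=(\kappa+O(\eps))/z+O(|z|)$. For $|z|\le R$, the product $Y_1Y_2$ stays in a compact subset of $\C\setminus(-\infty,0]$ that depends only on $M$ and $R$.
\end{lemma}

\begin{proof}
The function $s_j(\rho)=\ip{S_0(\se\rho)u_j,u_j}$ is even, nonnegative and $\OO(\min(1,\rho^4))$. By Lemma \ref{LemSign} and \eqref{dlower}, it is bounded below on compact subsets of $\R\setminus\{0\}$, uniformly in $\eps$. We have $\CC s_j(z)=z\int s_j\rho^{-2}d\rho-z^2\CC[s_j/\rho^2](z)$. This gives the expansions, since $K_0u_1=0$ and $\ip{K_0u_2,u_2}=\se(\kappa+O(\eps))$ by Lemma \ref{LemPend}.

In particular $Y_1Y_2$ is close to $q\kappa>0$ for $|z|\le\delta$, with $\delta$ small. For $\delta\le|z|\le R$ we have $|Y_j|\les_R1$. Also $\Re Y_j$ is at least $\pi$ times the Poisson integral of $s_j$, so $\Re Y_j\gtrsim_R1$. Hence $|\arg Y_j|\le\pi/2-c_R$, and the last claim follows.
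\end{proof}

\subsection{Expansion of the reduced matrix}
Let $\fz(\la)$ be the matrix of $\ZZ$ in the basis $(p_1,p_2)$. It is normal, with eigenvalues $Z(\la)$ and $\overline{Z(\bar\la)}$, and $\fz_{12}(0)\fz_{21}(0)=-\tilde c^2$.

\begin{lemma}\label{LemSoft}
Let $\eta=\se$; for an even wave one may take $\eta=\eps$. If $\se\le|\la|\le r_1$,
\begin{equation}\label{outer}
\fs/\la=\fz+O\big(|a|\eps|\la|^{-2}+\eta\big).
\end{equation}
If $\la=\se z$ with $0<|z|\le R$, and $e_*:=\eps+a^2\se$, then
\begin{equation}\label{inner}
\begin{aligned}
\fs_{11}/\la&=aY_1+g\se\,z+O_R(e_*|z|),\\
\fs_{22}/\la&=aY_2+g\se\,z+O_R(e_*/|z|),\\
\fs_{ij}/\la&=\fz_{ij}(0)+O_R(\se)\qquad(i\ne j).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{master}, \eqref{bounds} and \eqref{Lu},
\[
\|Q\M u_1\|\les|a|\min(|\la|,\se)+\se|\la|,\qquad\|Q\M u_2\|\les|a|\se+\eps^{3/2}+\se|\la|,
\]
and the same holds for $\M^*$. The last term of \eqref{schuru} is thus within the stated errors in every case.

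It remains to expand $\ip{\M u_j,u_i}$. For \eqref{outer} we use \eqref{master}. The operator $\LL+K_2$ contributes $O(\eps^{3/2})=O(\eps|\la|)$. By \eqref{refined} and $u_j-p_j=O(\eps)$, we have $\ip{\Xi u_j,u_i}=O(\eps/|\la|)$. Finally $\E_1+\E_2=O(\eta)$, as $\E_1=0$ for even waves.

For \eqref{inner} we use parity. Off the diagonal, only $\la(\ZZ+\E_1)$ contributes. On the diagonal the odd weight drops out, and \eqref{homeven} and \eqref{bounds} give
\begin{equation}\label{diagonal}
\ip{\M u_j,u_j}=\ip{(\LL+K_2)u_j,u_j}+\la\big[aY_j+g\la+O(|\la|^2+\se|\la|)\big].
\end{equation}
The first term is zero for $j=1$, and $O(\eps^{3/2})$ for $j=2$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{ThmA}}
Let $\eta=\se$ in case (a) and $\eta=\eps$ in case (b), so that $|Z(0)|\ge m\ge C_M\eta$. We first choose a large $R=R(M)$, and then $C_M$ large in terms of $M$ and $R$. We show that $\wt\Delta$ has a zero in $\C_+$ if $N\ge1$, and no zero in $\Cb$ if $N=0$. Proposition \ref{PropTest} then concludes. We compare $\wt\Delta$ with
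\[
\wt\Delta^h(\la):=\prod_{\xi=1}^{\xi_*}\wt D_\xi(\la)\overline{\wt D_\xi(\bar\la)},
\]
which has $2N$ zeros in $\C_+$.

\emph{Step 1: choice of a radius.} In case (a), let $r_0=R\se$. Then $|Z-Z(0)|\le|Z(0)|/2$ for $|\la|\le r_0$.

In case (b), $\pi|a|=|Z(0)|\ge C_M\eps$. Put $\gamma=g\se/a$. For $|z|\le4R$, \eqref{homeven} gives
\begin{equation}\label{Zeven}
Z/a=\pi+\gamma z+O_R(\eps/|a|).
\end{equation}
Let $r_0=R\se$ if $\gamma\ge-\pi/(2R)$, and $r_0=4R\se$ otherwise. In all cases $|Z|\ge|Z(0)|/4$ on the arc $|\la|=r_0$.

\emph{Step 2: the outer region.} Let $\mathcal U=\{\la\in\C_+:|\la|>r_0\}$. We claim that $|\wt\Delta/\wt\Delta^h-1|\le1/2$ on $\partial\mathcal U$ and at infinity.

For $\la=i\tau$ with $|\tau|\ge r_1$, the matrix \eqref{schurPi} equals $\Pi\M^h\Pi+O(\eta)$, by \eqref{bounds} and \eqref{refined}. Since $D_1=\la Z+O(\eps)$, the diagonal entries of $\Pi\M^h\Pi$ have modulus $\gtrsim m$. So the relative error is $O(\eta/m)$.

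For $r_0\le|\tau|\le r_1$ we use $\Re Z(i\tau)=\pi k(-\tau)$. It gives $|a|\les|Z(i\tau)|+|\tau|$, and for even waves $|a|\les|Z(i\tau)|+\tau^2$. In both cases,
\[
|a|\eps|\la|^{-2}+\eta\les R^{-2}|Z(\la)|+\eta\les(R^{-2}+C_M^{-1})|Z(\la)| .
\]
By Step 1 the same holds on the arc. The contour is symmetric under conjugation and $\fz$ is normal. Hence \eqref{outer} gives $\det(\fs/\la)=\det\fz\cdot(1+O(R^{-2}+C_M^{-1}))$, and the claim follows from \eqref{quot}.

By Rouch\'e's theorem, $\wt\Delta$ and $\wt\Delta^h$ have the same number of zeros in $\mathcal U$. It remains to compare $\det(\fs/\la)$ with $Z$ in the closed half-disc $\mathcal D=\{\la\in\Cb:|\la|\le r_0\}$.

\emph{Step 3: the half-disc in case {\rm(a)}.} By \eqref{inner},
\[
\det(\fs/\la)=a^2Y_1Y_2+\tilde c^2+O_R\big(\se|Z(0)|+\eps\big).
\]
By Lemma \ref{LemY}, the main term has modulus $\gtrsim_Ra^2+\tilde c^2\simeq|Z(0)|^2$. It dominates the error because $|Z(0)|\ge C_M\se$. So neither function vanishes in $\mathcal D$.

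\emph{Step 4: the half-disc in case {\rm(b)}.} Let $W_j=\fs_{jj}/(a\la)$. By \eqref{inner} and the Taylor expansion of $\fs$, we have $W_1\sim\gamma_1z$ and $W_2\sim\gamma_2/z$ as $z\to0$, with real coefficients
\[
\gamma_1=q+\gamma+O(\eps/|a|+\se),\qquad\gamma_2=\kappa+O(\eps/|a|+\se)>0 .
\]
On the arc, \eqref{outer} and \eqref{Zeven} give $|W_j-\pi-\gamma z|\le1$.

Suppose that $\gamma<-\pi/(2R)$. Then $W_2$ and $Z/a$ are real on $(0,r_0]$, positive near $0$ and negative at $r_0$. Both have a positive zero. Thus $N\ge1$, and $\wt\Delta$ vanishes in $\C_+$.

Suppose that $\gamma\ge-\pi/(2R)$. Then $\Re(\pi+\gamma z)\ge\pi/2$ on $\mathcal D$. So $Z$ has no zero there, and $\Re W_j>0$ on the arc. For large $R$ we also have $\gamma_1>0$. Orbits with $\om\le r_0$ satisfy $|F'(H)-a|\les R^2\eps$, so $w$ has the sign of $a$ on them. Since $\fs_{jj}=\ip{\M\Psi_j,\Psi_j}$, Lemma \ref{LemSign} gives $\Re W_j(i\tau)>0$ for $0<|\tau|\le r_0$.

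Remove from $\mathcal D$ a sufficiently small half-disc centered at $0$. On the boundary of what remains, $W_j$ omits $(-\infty,0]$. By the argument principle it has no zero inside. As $W_1W_2\to\gamma_1\gamma_2\ne0$ at the origin, $\wt\Delta$ has no zero in $\mathcal D$.\qed

\subsection{Proof of Theorem \ref{ThmB}}
Let a wave of bounded norm approach $\mu_0$. By \eqref{bounds} and \eqref{schurPi}, $\Delta$ converges uniformly on $\Cb$ to the product $\prod_{\xi\le\xi_*}D_\xi(\la)\overline{D_\xi(\bar\la)}$ formed from $\mu_0$, which tends to $1$ at infinity. Hurwitz's theorem and Proposition \ref{PropTest} give {\bf(I)}, including the rate.

In case {\bf(S)}, the $|\wt D_\xi[\mu_0]|$ are bounded below on $\Cb$, uniformly in $\xi$. The same then holds for the free profiles of nearby waves, and Theorem \ref{ThmA}(a) applies.

For {\bf(C)}, take the two sequences of germs of Lemma \ref{LemDeform}. Near each of these germs, choose a wave \eqref{branch} so small that {\bf(S)}, respectively {\bf(I)}, applies to it.\qed

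\subsection{Proof of Theorem \ref{ThmC}}\label{SecProofC}
\emph{Step 1: the static coefficient.} By \eqref{schuru} and \eqref{Lu},
\[
\sigma=A_2+\ip{(aK_0+K_2)p_2,p_2}+O(|a|\eps+\eps^{5/2}).
\]
Lemmas \ref{LemPot} and \ref{LemPend} now give \eqref{sigmaexp}, since $a+h_*\eps F''(0)=F'(h_*\eps)+O(\eps^2)$.

\emph{Step 2: reduction to $a=O(\eps)$.} The function $D_1[\mu_0]$ is real and has no zero on $(0,\infty)$, so it is positive there. Hence $g>0$ for the germ, and $g$ is bounded below for nearby waves. Constants may now depend on $\mu_0$.

Fix a small $r_2\le r_1$. For waves close enough to $\mu_0$, the $|\wt D_\xi|$ and $|\Delta|$ are bounded below for $|\la|\ge r_2$, and $\fs_{22}(r_2)>0$. If $\sigma<0$, then $\fs_{22}$ has a zero in $(0,r_2)$. This is the first part of (i).

If $a>0$, then $|Z|\gtrsim a+|\la|$ for $|\la|\le r_2$, by \eqref{homeven}. So
\begin{equation}\label{apos}
a>0\quad\Longrightarrow\quad N=0\ \text{ and }\ m\gtrsim a .
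\end{equation}
Let $C_1$ be large. If $|a|\ge C_1\eps$, then $\sigma$ has the sign of $a$ by \eqref{sigmaexp}, and Theorem \ref{ThmA}(b) gives stability when $a>0$. We may thus assume $|a|\le C_1\eps$, so that $|\sigma|\les\eps^{3/2}$.

\emph{Step 3: the slow oscillation.} By \eqref{taylor} and \eqref{schurdiff}, for $|\la|\le r_2$,
\begin{equation}\label{slow}
\fs_{11}=g\la^2\big(1+O(|\la|+\se)\big),\qquad\fs_{22}=\sigma+g\la^2\big(1+O(|\la|+\se)\big).
\end{equation}
We may assume that the relative errors are below $1/10$. Then $\fs_{11}/\la^2$ has no zero.

Let $\sigma>0$ and $\tau_0=2\sqrt{\sigma/g}\les\eps^{3/4}$. For $\tau_0\le|\la|\le r_2$ we have $|\fs_{22}/(g\la^2)-1|<1/2$. By \eqref{Hsmall}, orbits with $\om\le\tau_0$ satisfy $|F'(H)-a|<\delta_A$, if $c$ is small. When $|a|\ge\delta_A$, Lemma \ref{LemSign} therefore shows that $\Im\fs_{22}(i\tau)$ has the sign of $a\tau$ for $0<|\tau|\le\tau_0$.

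Follow the boundary of the half-disc of radius $\tau_0$ counterclockwise. Along the arc, the argument of $\fs_{22}$ increases by $2\pi$, up to an error less than $\pi/3$. Along the diameter, $\fs_{22}$ crosses the real axis only at $\fs_{22}(0)=\sigma>0$. With the same accuracy, its argument changes there by $-2\pi$ if $a>0$, and by $2\pi$ if $a<0$.

For $a>0$ there is thus no zero, and Proposition \ref{PropTest} gives (ii). For $a<0$ there are two zeros in $\C_+$. By \eqref{slow} they satisfy $\la^2=-(\sigma/g)(1+O(\se))$. They are not real, so they are conjugate.

\emph{Step 4: the growth rate.} Let $\la$ be one of these zeros, and $s(r)=\ip{S(r)\Psi_2(\la),\Psi_2(\la)}$. The imaginary part of $\ip{\M\Psi_2,\Psi_2}=0$ gives
\[
\int_\R\frac{r^2s(r)}{|\la^2+r^2|^2}\,dr=0 .
\]
Since $a=O(\eps)$, Lemma \ref{LemS} gives $|s(r)|\les\min(r^2,1)$. Comparing the coefficients of $\la^2$ in \eqref{M} and \eqref{taylor} gives $\int sr^{-2}dr=g+O(\se)$. For a large fixed $L$, the range $|r|\ge L\eps^{3/4}$ therefore contributes at least $g/2$.

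In the remaining range, Lemma \ref{LemOrbit} gives $|s|\les\exp(-c'\eps^{-1/4})$. Since $\int_\R r^2|\la^2+r^2|^{-2}dr=\pi/(2\Re\la)$, we conclude that $\Re\la\les\exp(-c'\eps^{-1/4})$. This completes (iii).

\emph{Step 5: the case $\sigma=0$.} Now $\Psi=\Psi_2(0)$ lies in the kernel of $\M(0)$. Its orbit average is close to $\sqrt2$ at the bottom of the well and tends to $0$ at high energy. So there is a bounded, compactly supported $f_0=h(H)$ with integral zero and $(f_0,\Psi)\ne0$. By \eqref{laplace} below, the Laplace transform of the corresponding potential satisfies
\[
-\la^{-1}(f_0,\Psi)=\ip{(\M(\la)-\M(0))\hat\psi(\la),\Psi}=O(|\la|^2\|\hat\psi(\la)\|).
\]
If the wave were stable, this would hold for all $\la>0$, with $\hat\psi=O(\la^{-2})$ as $\la\to0$. That is impossible.\qed

\section{Modulation theory}\label{SecMod}

We prove Proposition \ref{PropTest}. Constants in this section may depend on the wave.

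If $\M(\la)\psi=0$ with $\psi\ne0$ and $\la\in\C_+$, let $f=-wT(\la+T)^{-1}\psi$. It is bounded by a multiple of $|w|$, so it lies in $L^1\cap L^2$, and its integral is zero. The equation $\M\psi=0$ says that $\psi$ is its potential. Hence $e^{\la t}f$ solves \eqref{LVP}.

Assume now that $\wt\Delta$ has no zero in $\Cb$. Then $\mathbf N:=\wt\M^{-1}$ is bounded and holomorphic in $\C_+$, and has a Taylor expansion at $0$.

\subsection{The source term}
In \eqref{LVP} the field term is a bounded operator on the neutral functions in $L^1\cap L^2$. So the solution exists and grows at most exponentially. For large $\Re\la$, its Laplace transform satisfies $(\la+T)\hat f=f_0-wT\hat\psi$. By the Poisson equation,
\begin{equation}\label{laplace}
\ip{\M\hat\psi,\chi}=-\big((\la+T)^{-1}f_0,\chi\big),\qquad\text{that is,}\qquad\M\hat\psi=\la^{-1}b_0+\CC b .
\end{equation}
Here $\ip{b_0,\chi}=-(\av{f_0},\chi)$ and $\ip{b(r),\chi}=-\sum\sum_{nr>0}|n|^{-1}(\sd\,(f_0)_n\overline{\chi_n})(r/n)$. We have $|\chi_n|\les\|\chi\|/|n|$, and $(1+\om^{-4})\sd$ is bounded. Hence
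\[
\|(1+r^{-2})b\|_{L^2(\R;\X)}\les\sum\sum_{n\ne0}|n|^{-3/2}\|\sqrt\sd\,(f_0)_n\|_{L^2(d\om)}\les\|f_0\|_{L^2}.
\]

\subsection{The Laurent expansion}
Let $\HH_0$ be the Hardy space $H^2(\C_+;\X)$. Let $\HH_{j+1}$ be the set of $h\in\HH_0$ such that $(h-h_0)/\la\in\HH_j$ for some $h_0\in\X$. Since $\CC$ maps $L^2$ into $\HH_0$, \eqref{iterate} shows that $\CC b\in\HH_2$. Also $P^*b_0=0$, because $u_1$ has zero orbit averages. Therefore
\[
(I+\la^{-1}P^*)(\la^{-1}b_0+\CC b)\in\mathcal E:=\la^{-1}\X+\HH_1 .
\]

Multiplication by $\mathbf N$ preserves $\mathcal E$. Indeed, for $h_0\in\X$ the Taylor expansion shows that $(\mathbf N-\mathbf N(0))h_0/\la\in\HH_1$. For $h\in\HH_1$ we write
\[
\frac{\mathbf Nh-\mathbf N(0)h_0}\la=\mathbf N\,\frac{h-h_0}\la+\frac{\mathbf N-\mathbf N(0)}\la\,h_0\in\HH_0 .
\]
It follows that $\hat\psi\in(I+\la^{-1}P)\mathcal E\subset\la^{-2}\C\phi'+\la^{-1}\X+\HH_0$. By the Paley--Wiener theorem,
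\[
\psi(t)=\beta t\phi'+U_0+\psi^{dyn}(t),\qquad U_0\in\X,\quad\psi^{dyn}\in L^2(\R_+;\X).
\]

\subsection{The stationary part}
The function $\beta(\partial_v+t\partial_x)\mu$ is a neutral solution in $L^1\cap L^2$ with potential $\beta t\phi'$. Subtracting it, we may assume $\beta=0$. Multiply \eqref{laplace} by $\la$ and let $\la\downarrow0$. Elements of $\HH_0$ are $O(\la^{-1/2})$, so $\M(0)U_0=b_0$. This says that
\[
f^{0}:=\av{f_0}-w\,(U_0-\av{U_0})
\]
has potential $U_0$. As $f^0+wU_0$ is constant on orbits, $f^0$ is a stationary solution.

The vector $b_0$ is even, and $\M(0)$ preserves parity and equals $\LL$ on odd functions. So the odd part of $U_0$ solves $y''=G'(\phi)y$ with $y(0)=0$, and equals $\alpha\phi'$ for some $\alpha$. Since $-w\phi'=\partial_x\mu$, we get $f^0=f^{st}+\alpha\partial_x\mu$ with $f^{st}$ as in Definition \ref{DefStable}. The solution $f^{dyn}=f-f^0$ has potential $\psi^{dyn}$.

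\subsection{Scattering}
This last step is a smoothness estimate in the sense of Kato \cite{Ka}. We have $\partial_t(e^{tT}f^{dyn})=-e^{tT}wT\psi^{dyn}$. For a bounded interval $J\subset\R_+$, put $y(r)=\int_Je^{itr}\psi^{dyn}(t)\,dt$. The $n$-th angular coefficient of $\int_Je^{tT}wT\psi^{dyn}dt$ has modulus $\les|w|\om\|y(n\om)\|$. Since $w^2\om^2\sd\les\min(\om^2,\om^{-2})$, the squared $L^2$ norm of this integral is at most a constant times
\[
\int_\R\|y(r)\|^2\sum_{n\ge1}\frac1n\min\Big(\frac{r^2}{n^2},\frac{n^2}{r^2}\Big)dr\les\int_J\|\psi^{dyn}(t)\|^2dt .
\]
Thus $e^{tT}f^{dyn}$ converges in $L^2$.\qed

\appendix

\section{Trajectories}\label{AppA}

\subsection{Frequencies and angles}
The frequency of an orbit is $2\pi$ divided by its period. The angle is $\om$ times the time elapsed since crossing $x=0$, with $v>0$ if the orbit is trapped. On the free family $v>0$ it equals
\[
\Theta(x)=\om\int_0^x\frac{dy}{\sqrt{2(H+\phi(y))}},\qquad\text{and}\qquad2H\le\om^2\le2H+4\eps .
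\]
The following estimates are contained in \cite[Lemmas A.2, A.3 and A.5]{BGHP}. They concern the potential alone, and by Lemma \ref{LemPot} they apply to all our waves.

\begin{lemma}\label{LemOrbit}
Let $\phi=\eps(1+\cos x)+\eps^2\rho$, where $\rho$ is even, $\rho(0)=\rho(\pi)=0$, $\|\rho\|_{H^6}+\eps^{-1}\|\phi\|_{W^{6,\infty}}\les1$, and $\eps$ is small. On each family $\Om$ is a strictly monotone function of $H$, which tends to $0$ at the separatrix, and $\sd>0$. The range of $\Om$ is $(0,\infty)$ on the free families and $(0,\Om_*)$, with $\Om_*\simeq1$, on the trapped one. Moreover:
\begin{itemize}
\item on all families, $\sd+|\Om\partial_\Om\sd|\les e^{-c/\Om}$ for $\Om\le1/2$;
\item on the free family $v>0$, $|\sd-1|+\ip\Om|\partial_\Om\sd|\les\ip\Om^{-4}$ and $|\Theta-x|+|\Om\partial_\Om\Theta|\les\ip\Om^{-2}$;
\item on the trapped family, $\|\sd\|_{H^1(0,\Om_*)}\les1$ and $|\partial_\Om X|\les(\Om_*-\Om)^{-1/2}+\Om^{-2}$.
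\end{itemize}
\end{lemma}

Integrating $|dH/d\Om|=\eps\Om\,\sd$ from the separatrix gives
\begin{equation}\label{Hsmall}
|H|\les\eps\,e^{-c/\Om}\qquad\text{for }\Om\le1/2 .
\end{equation}
The free period $\mathsf T(H)=\int_\T(2(H+\phi))^{-1/2}dx$ satisfies $\se\,\mathsf T\gtrsim\log(\eps/H)$, because $\phi\les\eps(\pi-|x|)^2$. So $H\gtrsim_\delta\eps$ for $\Om\ge\delta$, and on the free families
\begin{equation}\label{dlower}
\sd=\frac{\mathsf T^3}{4\pi^2|\mathsf T'|}\ge\Big(\frac H{H+2\eps}\Big)^{3/2}\gtrsim_\delta1\qquad\text{for }\Om\ge\delta .
\end{equation}

\subsection{The pendulum constants}
Let $h=u^2/2-1-\cos y$ be the pendulum Hamiltonian. Let $\cc(h)$ be the average of $\cos y$ on an orbit of energy $h$, so that $\cc(h)=-1/(4h)+O(h^{-2})$ for large $h$. Define
\begin{equation}\label{constants}
\kappa:=\frac1\pi\iint_{\T\times\R}\cc(h)^2\,dy\,du,\qquad h_*:=\frac1{\pi\kappa}\iint_{\T\times\R}h\,\cc(h)^2\,dy\,du .
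\end{equation}
The constant $\kappa$ also appears in \cite{BGHP,HMF}.

\begin{lemma}\label{LemPend}
We have $-2<h_*<0$, $\ip{K_0p_2,p_2}=\kappa\se+O(\eps^{3/2})$, and
\[
\ip{K_2p_2,p_2}=\kappa h_*F''(0)\,\eps^{3/2}+\frac{\eps^2}6\int_\R F'''(v^2/2)\,dv+O(\eps^{5/2}).
\]
\end{lemma}

\begin{proof}
Define the odd increasing function $y(x)$ by $\phi(x)=\eps(1+\cos y)$. By Lemma \ref{LemPot} and evenness, each of $\phi'$, $\phi$ and $2\eps-\phi$ equals $1+O(\eps)$ times its value for $\eps(1+\cos x)$. Hence $y'^2=\phi'^2/(\phi(2\eps-\phi))=1+O(\eps)$. With $v=\se\,u$ and $J=dx/dy=1+O(\eps)$, we have $H=\eps h$ and $dx\,dv=\se\,J\,dy\,du$.

The function $J\cos x-\cos y$ is $O(\eps)$ and has mean zero in $y$, so its pendulum averages are $O(\eps/\ip h)$. Thus $\av{\cos x}=\cc(h)+O(\eps/\ip h)$, and for $j=0,2$,
\[
\ip{K_jp_2,p_2}=\frac\se\pi\iint w_j\,\cc(h)^2\,dy\,du+O(\eps^{(3+j)/2}).
\]
This gives the formula for $K_0$.

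Next write $w_2=F''(0)H+\mathcal R(H)$, where $|\mathcal R(e)|\les\min(e^2,|e|)$. The linear term gives the contribution containing $h_*$. In the term with $\mathcal R$, the region $h\le1$ contributes $O(\eps^{5/2})$. For $h\ge1$, the area element is $4\pi(2h)^{-1/2}(1+O(1/h))\,dh$ and $\cc^2=(1+O(1/h))/(16h^2)$. Up to $O(\eps^{5/2})$ we are left with
\[
\se\int_0^\infty\frac{\mathcal R(\eps h)}{4h^2\sqrt{2h}}\,dh=\eps^2\int_0^\infty\frac{\mathcal R(v^2/2)}{v^4}\,dv=\frac{\eps^2}3\int_0^\infty F'''(v^2/2)\,dv ,
\]
after two integrations by parts.

Clearly $h_*>-2$. For $-2<h<-1$ we have $\cc\ge|h|-1$, and the period is at least $2\pi$. So
\[
\iint_{h<0}|h|\,\cc^2\ge2\pi\int_1^2s(s-1)^2ds=\frac{7\pi}6 .
\]
For $h>0$ put $E=h+1$. The period satisfies $\mathsf T\ge2\pi/\sqrt{2E}$, by Jensen's inequality. Integration by parts gives
\[
|\mathsf T\cc|=\int_\T\frac{\sin^2y\,dy}{(2(E+\cos y))^{3/2}}\le\frac1{\sqrt{8h}}\int_\T\frac{\sin^2y\,dy}{E+\cos y}=\frac{2\pi\,(E-\sqrt{E^2-1})}{\sqrt{8h}} .
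\]
With $E=\cosh s$ we deduce
\[
\iint_{h>0}h\,\cc^2=2\int_0^\infty\frac{h(\mathsf T\cc)^2}{\mathsf T}\,dh\le\frac\pi{\sqrt2}\int_0^\infty e^{-3s/2}\sinh s\,ds=\frac{4\pi}{5\sqrt2}<\frac{7\pi}6 .
\]
Hence $h_*<0$.
\end{proof}

\section{Examples: proof of Proposition \ref{PropSharp}}

\subsection{A family of even waves}
For small $c>0$, let
\[
F_0(e)=\frac{c(1+4e+6e^2)+e^3}{(1+e)^4},\qquad\text{so that}\qquad F_0'(e)=\frac{e^2(3-12c-e)}{(1+e)^5}.
\]
We have $\int F_0'(v^2/2)\,dv>0$, since for $c=0$ this integral equals $\int F_0(v^2/2)v^{-2}dv$. Multiplying by a constant and dilating $v$, we obtain a positive smooth germ. By Corollary \ref{CorTwo} it is a double germ.

Add $\nu_B$ from Section \ref{SecDeform}, with $B=s\la^3(1+\la)^{-6}$ and $s$ small and real. Since $|B|\les|s||D_1|$, the result is again a positive double germ, now with $F''(0)=-2s/\pi$. We thus have positive double germs $\mu_0$ with $b_0:=F''(0)$ of either sign.

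Fix one of them, and add $\nu_B$ with $B=s\la(1+\la)^{-4}$, for a new small parameter $s$. This makes $F'(0)=s/\pi$. The waves \eqref{branch} built on these germs depend continuously on $s$, and have $a=s/\pi+O(\delta)$ and $\eps=\delta+O(\delta^2)$. By the intermediate value theorem, there are even waves tending to $\mu_0$ with any prescribed value of $a/\eps$, or of $a/\se$.

\subsection{Even examples}
Take $a=\frac12|h_*|b_0\eps$. By \eqref{sigmaexp}, $\sigma$ has the sign of $-b_0$. If $b_0>0$, then \eqref{apos} and Theorem \ref{ThmC}(i) give (i). If $b_0<0$ we obtain (iii).

For fixed $\delta$, dominated convergence shows that $\M(0)$, hence $\sigma$, is continuous in $s$. So is the integral in (v). By \eqref{sigmaexp}, $\sigma$ changes sign between $a=-C\eps$ and $a=C\eps$. This gives (iv).

Since $Tv=\phi'$, Parseval's identity gives
\[
\frac1{2\pi}\iint F'(H)(v-\av v)^2dx\,dv=\int_\R\frac{\ip{S(r)\phi',\phi'}}{r^2}\,dr=\lim_{\la\to0}\frac{\ip{\M(\la)\phi',\phi'}}{\la^2}.
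\]
By \eqref{diagonal}, this is a positive multiple of $aq/\se+g+O(\se)$. It changes sign between $a=-C\se$ and $a=0$, which gives (v).

\subsection{A stable wave with an unstable free profile}
Choose odd functions $\nu_1,\nu_2\in C_c^\infty(\R)$, with $\nu_2=0$ near $0$ and
\[
\nu_1'(0)=0,\qquad\nu_1'''(0)=2,\qquad\int\nu_1'v^{-2}dv=0,\qquad\int\nu_2'v^{-2}dv=1 .
\]
Fix a small $r_2$ as in Section \ref{SecProofC}, then a small $\beta>0$, and let $\eps\to0$. Take an even wave near $\mu_0$ with $a=\beta^3\se$, and give it the odd part
\[
\mu^{odd}=\theta\beta(\nu_1+\se\,\nu_2),\qquad0\le\theta\le1 .
\]
The potential is unchanged and $\mu\ge0$. For $|\la|\ge r_2$, the $|\wt D_\xi|$ and $|\Delta|$ remain bounded below. We show that $\theta=1$ gives (ii).

\emph{The free profile.} For $\theta=1$ and $|\la|\le r_2$, the identity $\CC k_1=-i\tilde c+i\la\,\CC[k_1/v]$ gives
\[
Z=(g+i\pi\beta)(\la-\la_0)+O(|\la|^2+\eps),\qquad\la_0:=\frac{i\beta\se-\pi a}{g+i\pi\beta}.
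\]
Here $|\la_0|\les\beta\se$ and $\Re\la_0\simeq\beta^2\se$. Hence $m\gtrsim\beta^2\se$, and $N\ge1$ by Rouch\'e's theorem.

\emph{The wave.} For $\theta=0$, \eqref{apos} and the proof of Theorem \ref{ThmA}(b) show that $\wt\Delta$ has no zero in $\Cb$. The operator $\wt\M$ is affine in $\theta$. By the argument principle, it suffices to show that, for every $\theta$, $\wt\Delta$ has no zero on the boundary of the half-disc $|\la|\le r_2$.

By linearity in the odd part, $\|\CC S_1\|\le\|\CC S_1^h\|+\|\E_1\|\les\beta(\se+|\la|)$. So \eqref{taylor} and \eqref{schurdiff} give
\[
\fs=\diag(0,\sigma)+\la^2\big(gI+O(|\la|+\se+\beta)\big)+O(\beta\se\,|\la|),\qquad\sigma\simeq\beta^3\eps .
\]
This matrix is invertible for $C\beta\se\le|\la|\le r_2$, with $C$ independent of $\beta$.

Let $0<|\tau|\le C\beta\se$. By \eqref{Hsmall}, orbits with $\om\le|\tau|$ have $|w-a|\les\sqrt{|H|}\les\se\,e^{-c/\beta}$. For small $\beta$ this is less than $a$, so $w>0$ on them. A kernel element of $\M(i\tau)$ is a combination of $\Psi_1$ and $\Psi_2$, and Lemma \ref{LemSign} shows that it is zero.

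Finally consider $\la=0$. Since $\M'(0)$ is skew-adjoint, \eqref{schurdiff} and \eqref{inner} give
\[
\lim_{\la\to0}\frac{\det\fs}{\la^2}=\sigma\Big(\frac{aq}\se+g+O(\se)\Big)+\big|\ip{\M'(0)\Psi_2(0),\Psi_1(0)}\big|^2>0 .
\]
Thus $\wt\Delta$ has no zero in $\Cb$ for $\theta=1$, and the wave is stable by Proposition \ref{PropTest}.\qed

\end{document}
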